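\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ol}{\overline}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbD}{\mathbb D}
\newcommand{\calH}{\mathcal H}
\newcommand{\calK}{\mathcal K}
\newcommand{\calL}{\mathcal L}
\newcommand{\calN}{\mathcal N}
\newcommand{\calR}{\mathcal R}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\begin{document}

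\title[Classification of Schmidt subspaces]{The classification of Schmidt subspaces of scalar and block Hankel operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\'erard and Pushnitski showed that every Schmidt subspace of a bounded scalar Hankel operator is a weighted model space, and that the degree of the inner factor of the weight counts the spectrum above the given singular value. We extend this theorem to arbitrary rectangular matrix symbols and prove its converse. We give necessary and sufficient conditions for a pair of weighted model spaces to carry the Schmidt pairs of a Hankel operator, and we find all possible values of the spectral count. In the scalar case this answers a question of G\'erard and Pushnitski. The results hold for operator-valued symbols whenever the Schmidt subspace has finite index, and an example shows that this condition cannot be dropped.
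\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Overview}
Let $H_uf=P(u\ol f)$ be a bounded anti-linear Hankel operator on the Hardy space $\calH^2$ of the unit circle $\bbT$, and suppose that $\Ker(H_u^2-s^2I)\neq\{0\}$ for some $s>0$. The main theorem of G\'erard and Pushnitski \cite{GP}, which refines the Adamyan--Arov--Krein theory \cite{AAK}, has two parts. First,
$$
\Ker(H_u^2-s^2I)=p\calK_{z\theta},\qquad H_u(ph)=sp\theta\ol h\quad (h\in\calK_{z\theta}),
$$
where $\theta$ is inner, $\calK_{z\theta}=\calH^2\ominus z\theta\calH^2$, and multiplication by $p$ is isometric on $\calK_{z\theta}$. Second, the degree of the inner factor of $p$ is the total multiplicity of the spectrum of $\abs{H_u}$ in $(s,\infty)$. It is asked in \cite{GP} whether the outer factor of $p$ is subject to any further restriction. We study the following more general problem:

\emph{Exactly which families of pairs of functions are the Schmidt pairs of a Hankel operator with a matrix symbol, and what do they determine about the rest of its spectrum?}

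Theorem~\ref{main} solves this problem for symbols of every finite size, with no assumptions of symmetry or compactness. Two of its features are invisible in the scalar case. There are two weights, and their invariant factors must interlace. The degree formula involves the least common multiples of these invariant factors.

The closest earlier results are as follows. A second proof of the first part of the scalar theorem was given in \cite{GP2}. Nowak, Sobolewski and So\l tysiak \cite{NSS} showed that a scalar Schmidt subspace is a Toeplitz kernel if $s=\norm{H_u}$, and is contained in an inner multiple of a certain Toeplitz kernel in general. Chattopadhyay, Das and Pradhan \cite{CDP} considered symmetric $m\times m$ symbols and proved that the Schmidt subspaces are nearly invariant under the backward shift $S^*$ with defect at most $m$. They obtained a weighted model space, and the action of $H_u$ on it, when evaluation at the origin maps the Schmidt subspace onto $\bbC^m$.

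\subsection{Block Hankel operators}
Let $m,n\in\{1,2,\dots,\infty\}$ and $\bbC^\infty=\ell^2$. We denote by $L^2_m$, $\calH^2_m$ the spaces of $\bbC^m$-valued functions, and by $L^\infty_{n\times m}$, $\calH^\infty_{n\times m}$ the spaces of $n\times m$ matrix functions that are bounded in the operator norm. The bar is entrywise conjugation, $T$ is transposition, and $P$ is the Szeg\H o projection. Integrals are taken with respect to normalised arc length.

For $u\in L^\infty_{n\times m}$ put
$$
H_u:\calH^2_m\to\calH^2_n,\qquad H_uf=P(u\ol f).
$$
By the Nehari--Page theorem \cite{Peller}, this covers all bounded block Hankel matrices. We have $(H_uf,g)=(H_{u^T}g,f)$, and we set $\abs{H_u}=(H_{u^T}H_u)^{1/2}$. For $s>0$, the Schmidt subspace and the set of Schmidt pairs are
$$
E_u(s)=\Ker(\abs{H_u}-sI),\qquad
\Sigma_u(s)=\{(f,g):H_uf=sg,\ H_{u^T}g=sf\}.
$$
Thus $\Sigma_u(s)$ is the graph of the anti-unitary map $s^{-1}H_u:E_u(s)\to E_{u^T}(s)$. We write $\nu(s;H_u)$ for the rank of the spectral projection of $\abs{H_u}$ corresponding to $(s,\infty)$.

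A matrix function in $\calH^\infty$ is \emph{inner} if its boundary values are isometries. For a non-zero subspace $M\subset\calH^2_m$, let $[M]$ be the smallest closed shift-invariant subspace containing $M$. By the Beurling--Lax--Halmos theorem, $[M]=\Phi\calH^2_r$ with $\Phi$ inner. We call $r$ the \emph{index} of $M$; it exceeds neither $m$ nor $\dim M$. We will see that $E_u(s)$ and $E_{u^T}(s)$ have the same index. Hence \emph{the index of a Schmidt subspace is finite whenever $\min(m,n)<\infty$ or $H_u$ is compact}.

\subsection{Weighted model spaces}
For a unitary-valued $V\in L^\infty_{r\times r}$, put
$$
\calN_V=\{k\in\calH^2_r:V\ol k\in\calH^2_r\}.
$$
This is the kernel of the Toeplitz operator with the symbol $\ol{zV}$. The map $k\mapsto V\ol k$ is anti-unitary from $\calN_V$ onto $\calN_{V^T}$, with the inverse $l\mapsto V^T\ol l$. If $V=\theta$ is inner, then $\calN_\theta$ is the model space $\calH^2_r\ominus z\theta^T\calH^2_r$. It contains the constants and the columns of $\theta^T$.

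A \emph{triple of order} $r$, $1\le r<\infty$, consists of an inner $r\times r$ function $\theta$ and of matrix functions $p$, $q$ of sizes $m\times r$ and $n\times r$, with the following properties. The columns of $p$, $q$ are in the Hardy space, both functions have rank $r$ a.e., and they are isometric multipliers on $\calN_\theta$ and $\calN_{\theta^T}$ respectively. We put
$$
\Sigma(p,q,\theta)=\{(ph,\,q\theta\ol h):h\in\calN_\theta\}.
$$

We use standard facts on the factorisation of matrix functions \cite{NF}. One has $p=\Phi p_0$ and $q=\Psi q_0$, where $\Phi$, $\Psi$ are inner and $p_0$, $q_0$ are $r\times r$ and outer. Here \emph{outer} means that the columns generate $\calH^2_r$ under the shift, or equivalently that the determinant is outer. In particular, the entries of $p_0^{-1}$ and $q_0^{-1}$ lie in the Smirnov class $N^+$. Recall that $N^+\cap L^2=\calH^2$.

\subsection{Invariant factors}
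The symbols $\wedge$ and $\vee$ denote the greatest common inner divisor and the least common inner multiple; unimodular constants are ignored. Let $F\in\calH^\infty_{m\times r}$ have rank $r<\infty$. Let $D_k(F)$ be the greatest common inner divisor of its $k\times k$ minors, with $D_0(F)=1$. The \emph{invariant factors} of $F$ are the inner functions
$$
\varphi_j=D_{r-j+1}(F)/D_{r-j}(F)\quad(1\le j\le r),\qquad \varphi_j=1\quad(r<j\le\infty).
$$
They satisfy $\varphi_{j+1}\mid\varphi_j$ (see Lemma~\ref{smith}). When $\Phi$ and $\Psi$ are given, their invariant factors are denoted by $\varphi_j$ and $\psi_j$, and
$$
\kappa=\sum_{j=1}^r\deg(\varphi_j\vee\psi_j)\in\{0,1,\dots,\infty\}.
$$

\subsection{Main result: the classification of Schmidt pairs}

\begin{theorem}\label{main}
Let $m,n\in\{1,2,\dots,\infty\}$ and $s>0$.
\begin{enumerate}[\rm (i)]
\item
Let $u\in L^\infty_{n\times m}$, and let $E_u(s)\ne\{0\}$ have finite index $r$. Then $\Sigma_u(s)=\Sigma(p,q,\theta)$ for a triple of order $r$. That is,
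$$
E_u(s)=p\calN_\theta,\qquad E_{u^T}(s)=q\calN_{\theta^T},\qquad H_u(ph)=sqH_\theta h\quad(h\in\calN_\theta).
$$
\item
Let $(p,q,\theta)$ be a triple of order $r$. A symbol $u\in L^\infty_{n\times m}$ with $\Sigma_u(s)=\Sigma(p,q,\theta)$ exists if and only if the following conditions hold:
\begin{enumerate}[\rm (a)]
\item $q^*q=\theta\,\ol{p^*p}\,\theta^*$ a.e.\ on $\bbT$;
\item if $h$ and $\theta\ol h$ have entries in $N^+$ and $ph\in L^2_m$, then $h\in L^2_r$;
\item $\psi_{j+m-r}\mid\varphi_j$ and $\varphi_{j+n-r}\mid\psi_j$ for all $j\ge1$.
\end{enumerate}
\item
Assume {\rm(a)--(c)}, and let $u$ run over all symbols with $\Sigma_u(s)=\Sigma(p,q,\theta)$. If $r=\min(m,n)$, then $\nu(s;H_u)=\kappa$ for every such $u$. If $r<\min(m,n)$, then the set of values of $\nu(s;H_u)$ is exactly $\{\kappa,\kappa+1,\dots,\infty\}$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
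\item
For $m=n=1$, conditions (a) and (c) force $q=p$ up to a unimodular constant, and $\kappa$ is the degree of the inner factor of $p$. So the theorem contains both parts of the main theorem of \cite{GP}.
\item
Let $m=n=2$, $\theta=1$, $p=\binom\varphi0$ and $q=\binom\psi0$, with arbitrary inner $\varphi$, $\psi$. Then (a)--(c) hold, and the least possible value of $\nu(s;H_u)$ is $\deg(\varphi\vee\psi)$. This may exceed both $\deg\varphi$ and $\deg\psi$.
\item
Condition (c) resembles the interlacing relations of S\'a and Thompson \cite{Sa,Th} for the invariant factors of submatrices.
\end{enumerate}
\end{remark}

\subsection{Special cases}

\begin{corollary}\label{cor1}
Condition {\rm(b)} holds if and only if $p_0\calN_\theta$ is the kernel of a bounded Toeplitz operator on $\calH^2_r$. A non-zero subspace of $\calH^2_m$ of finite index $r$ is a Schmidt subspace for some $n\times m$ symbol if and only if $r\le n$ and it has the form $p\calN_\theta$, where $\theta$ is $r\times r$ inner and $p$ is an isometric multiplier of rank $r$ satisfying {\rm(b)}.

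In particular, a scalar weighted model space $p\calK_{z\theta}$ is a Schmidt subspace if and only if $p_0\calK_{z\theta}$ is a Toeplitz kernel.
\end{corollary}

This answers the question of \cite{GP}: the outer factor is restricted. For instance, $1+z$ never spans a Schmidt subspace, since (b) fails for $\theta=1$ and $h=(1+z)^{-1}$. The scalar weighted model spaces that are Toeplitz kernels were described by Hayashi in terms of rigid functions \cite{Hayashi,Sarason}; see \cite{Chevrot} for the matrix case.

\begin{corollary}\label{cor2}
Let $m,n<\infty$.
\begin{enumerate}[\rm (i)]
\item
The non-zero sets $\Sigma_u(s)$ with $u=u^T$ are exactly the sets $\Sigma(p,p,\theta)$, where the triple satisfies $\theta=\theta^T$, {\rm(a)} and {\rm(b)}.
\item
The non-zero sets $\Sigma_u(s)$ with $H_u$ of finite rank are exactly the sets $\Sigma(p,q,\theta)$, where the triple is rational, satisfies {\rm(a)} and {\rm(c)}, and $p(\zeta)$ has rank $r$ at every $\zeta\in\bbT$.
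\end{enumerate}
\end{corollary}

\subsection{Infinite index}
If the index is allowed to be infinite, the description by Toeplitz kernels survives, while the description by model spaces fails.

\begin{theorem}\label{inf}
Let $m=n=\infty$.
\begin{enumerate}[\rm (i)]
\item
A non-zero subspace of $\calH^2_\infty$ is a Schmidt subspace if and only if it equals $\Phi\calN_V$, with $\Phi$ inner and $V$ unitary-valued.
\item
There is a symbol $u$ with $\norm{H_u}=1$ such that $E_u(1)$ has no representation $p\calK$ of the following kind. Here $\calK\subset\calH^2_r$, $r\le\infty$, is $S^*$-invariant; $p$ is holomorphic in the unit disk $\bbD$, and its values are bounded operators $\bbC^r\to\ell^2$; and multiplication by $p$ is isometric on $\calK$ and injective on $\calH^2_r$.
\end{enumerate}
\end{theorem}

Injectivity replaces the condition $\rank p=r$. Without it, every subspace would have a representation in which $\calK$ consists of constants.

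\subsection{The structure of the paper}
Section~\ref{s2} states three auxiliary theorems, which are proved in Sections~\ref{s3} and~\ref{s4}. Theorem~\ref{main} and its corollaries are deduced in Sections~\ref{s5} and~\ref{s6}. Theorem~\ref{inf} is proved in Section~\ref{s7}.

\section{The strategy of the proof}\label{s2}

Dividing $u$ by $s$, we assume from now on that $s=1$, and we write $E_u$, $\Sigma_u$ and $\nu(H_u)$.

\subsection{A splitting of the Hankel operator}
Let $\Phi\in\calH^\infty_{m\times r}$ and $\Psi\in\calH^\infty_{n\times r}$ be inner, $r\le\infty$, and let $V\in L^\infty_{r\times r}$ be unitary-valued. Put $\phi=\Psi V\Phi^T$. Then $\norm{H_\phi}\le1$. The equality $\norm{H_\phi f}=\norm f$ holds exactly when $f\in\Phi L^2_r$ and $\phi\ol f\in\calH^2_n$. Therefore
\begin{equation}\label{top}
\Sigma_\phi=\{(\Phi k,\Psi V\ol k):k\in L^2_r\}\cap(\calH^2_m\times\calH^2_n).
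\end{equation}
A second Hankel operator will be used to cut this set down to
$$
\Sigma[\Phi,\Psi,V]=\{(\Phi k,\Psi V\ol k):k\in\calN_V\}.
$$
For $c\in L^\infty_{n\times m}$ we write $R_c=H_{\ol{zc}}$, so that $R_cf=0$ if and only if $cf\in\calH^2_n$. For a bounded matrix function $F$ with $r$ columns, put
$$
\calL(F)=\{k\in L^2_r:Fk\text{ belongs to the Hardy space}\}.
$$
We call $c$ \emph{admissible} for $(\Phi,\Psi)$ if
$$
\calL\binom{\Phi}{c\Phi}=\calL\binom{\Psi}{c^T\Psi}=\calH^2_r.
$$
In particular, $c\Phi$ and $c^T\Psi$ are then analytic.

\begin{theorem}\label{direct}
Let $E_u\ne\{0\}$, $[E_u]=\Phi\calH^2_r$ and $[E_{u^T}]=\Psi\calH^2_{r'}$, with $\Phi$, $\Psi$ inner.
\begin{enumerate}[\rm (i)]
\item We have $r'=r$ and $\Sigma_u=\Sigma[\Phi,\Psi,V]$ for a unitary-valued $V$. If $u=u^T$ and $\Psi=\Phi$, then $V=V^T$.
\item If $r<\infty$, then $H_u=H_\phi+R_c$ with $c$ admissible.
\end{enumerate}
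\end{theorem}

\begin{theorem}\label{converse}
Let $\Phi$, $\Psi$ be inner, $V$ unitary-valued and $c$ admissible. Put $u_t=\phi+t\,\ol{zc}$. Then $\Sigma_{u_t}=\Sigma[\Phi,\Psi,V]$ for all but countably many real $t$.
\end{theorem}

\subsection{The existence of admissible symbols}
What remains is a question about the arithmetic of $\calH^\infty$.

\begin{theorem}\label{algebra}
Let $r<\infty$. An admissible $c$ for $(\Phi,\Psi)$ exists if and only if condition {\rm(c)} holds. In this case $c$ can be chosen so that $\rank R_c\le\kappa$ and, if $\Psi=\Phi$, so that in addition $c=c^T$.
\end{theorem}

\section{Proof of Theorem~\ref{algebra}}\label{s3}

\subsection{The Smith form}
The three lemmas of this subsection are versions of results of Nordgren, Moore and Sz.-Nagy \cite{No,MN,SzN}; see also \cite{Ber}. We prove them in the form that we need.

Fix a non-constant scalar inner function $\omega$ and a point $w\in\bbD$ with $\omega(w)\ne0$. For a family $F$ of functions in $\calH^\infty$, let $\omega\wedge F$ be the greatest common inner divisor of $\omega$ and all members of $F$.

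\begin{lemma}\label{generic}
\begin{enumerate}[\rm (i)]
\item
Let $F(t)$ be a family of polynomials in $t$ of degree at most $d$, with coefficients in $\calH^\infty$. Let $\gamma$ be the greatest common inner divisor of $\omega$ and all the coefficients. Then $\omega\wedge F(t)=\gamma$ for all but countably many $t\in\bbC$.
\item
If $f\in\calH^\infty_{m\times1}$ and $\omega\wedge f=1$, then $\omega\wedge x^Tf=1$ for some $x\in\bbC^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $\gamma_t=(\omega\wedge F(t))/\gamma$. By Lagrange interpolation, any $d+1$ of these divisors of $\omega$ have no common inner factor. Hence the product of finitely many $\gamma_t$, with distinct $t$, divides $\omega^d$. Indeed, at most $d$ of the factors vanish at a given zero of $\omega$. Likewise, their singular measures have densities at most $1$ with respect to that of $\omega$, and at almost every point at most $d$ of these densities are non-zero. Thus $\sum_t\log(1/\abs{\gamma_t(w)})\le d\log(1/\abs{\omega(w)})$, and only countably many $\gamma_t$ are non-constant.

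(ii) Put $\rho(x)=\abs{(\omega\wedge x^Tf)(w)}$. By Beurling's theorem, $\rho(x)$ is the supremum of $(1-\abs w^2)^{1/2}\abs{g(w)}/\norm g$ over all non-zero $g=\omega g_1+(x^Tf)g_2$ with $g_1,g_2\in\calH^2$. So $\rho$ is lower semicontinuous.

Apply (i) $N$ times, adding a small multiple of one of $f_1,\dots,f_N$ at each step. This shows that arbitrarily close to any $x$ there is $x'$ with $\rho(x')\ge\abs{(\omega\wedge f_1\wedge\dots\wedge f_N)(w)}$. The right side increases to $1$ as $N$ increases to $m$. So the open sets $\{\rho>1-\varepsilon\}$ are dense, and Baire's theorem gives $x$ with $\rho(x)=1$.
\end{proof}

Let $\calR_{n\times m}$ be the set of fractions $A/\sigma$ with $A\in\calH^\infty_{n\times m}$, $\sigma\in\calH^\infty$ and $\omega\wedge\sigma=1$. Put $\calR=\calR_{1\times1}$ and $\calR^m=\calR_{m\times1}$. For inner divisors of $\omega$, divisibility in the ring $\calR$ is the same as in $\calH^\infty$.

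\begin{lemma}\label{smith}
Let $F\in\calH^\infty_{m\times r}$ have rank $r<\infty$ and invariant factors $\varphi_j$, and let $D_r(F)\mid\omega$. Then $\varphi_{j+1}\mid\varphi_j$ and
\begin{equation}\label{sm}
F=X\binom\Delta0Y,\qquad\Delta=\diag(\varphi_1,\dots,\varphi_r),
\end{equation}
where $X^{\pm1}\in\calR_{m\times m}$ and $Y^{\pm1}\in\calR_{r\times r}$.
\end{lemma}

\begin{proof}
Write $F=D_1(F)F_0$. Applying Lemma~\ref{generic}(i) to the columns successively, we find a constant vector $y$ with $\omega\wedge F_0y=1$. Part (ii) gives $x$ with $\omega\wedge x^TF_0y=1$. After constant changes of bases, the upper left entry of $F_0$ is therefore invertible in $\calR$, and we use it to clear the first row and column. By induction on $r$, we obtain \eqref{sm} with some inner diagonal entries $\delta_j$, which we order so that $\delta_{j+1}\mid\delta_j$.

By the Cauchy--Binet formula, $D_k(F)\mid D_k(AFB)$ for bounded analytic $A$, $B$. Using this in both directions, we see that $D_k(F)$ and $\delta_{r-k+1}\cdots\delta_r$ differ by a unit of $\calR$. Hence so do $\varphi_j$ and $\delta_j$, and both claims follow.
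\end{proof}

Consider the $\calH^\infty$-module $Q(F)=\calL(F)/\calH^2_r$.

\begin{lemma}\label{Q}
Let $F\in\calH^\infty_{m\times r}$ have rank $r<\infty$ and invariant factors $\varphi_j$. Then $D_r(F)\calL(F)\subset\calH^2_r$ and $\dim Q(F)=\sum_j\deg\varphi_j$. If this number is finite, then $Q(F)\cong\bigoplus_j\calH^2/\varphi_j\calH^2$. In particular, $\calL(F)=\calH^2_r$ if and only if $D_r(F)=1$.
\end{lemma}

\begin{proof}
Let $k\in\calL(F)$. The weak-$*$ closed ideal $\{\sigma\in\calH^\infty:\sigma k\in\calH^2_r\}$ contains all $r\times r$ minors of $F$, by Cramer's rule. So it is generated by an inner divisor of $D_r(F)$. This proves the first claim. It also shows that multiplication by any $\sigma$ coprime to $D_r(F)$ is injective on $Q(F)$. The same applies to $Q(\Delta)$.

Take $\omega=zD_r(F)$, and let $\sigma$ be a common denominator of $X^{\pm1}$, $Y^{\pm1}$ in \eqref{sm}. Multiplication by $\sigma Y$ and by $\sigma Y^{-1}$ gives module maps $Q(F)\to Q(\Delta)$ and $Q(\Delta)\to Q(F)$. Both compositions equal $\sigma^2$, so both maps are injective. Finally, $Q(\Delta)=\bigoplus_j\ol{\varphi_j}\calH^2/\calH^2$.
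\end{proof}

In the rest of this section, $\omega=zD_r(\Phi)D_r(\Psi)$.

\subsection{Necessity of interlacing}
Let $c$ be admissible, and put $a=c\Phi$, $b=c^T\Psi$. Then $b^T\Phi=\Psi^Ta$, and so $b^T$ induces a homomorphism from $M$ to $M'$, where
$$
M=\calR^m/\Phi\calR^r\cong\calR^{m-r}\oplus\bigoplus_{i=1}^r\calR/\varphi_i\calR,
\qquad
M'=\calR^r/\Psi^T\calR^n\cong\bigoplus_{i=1}^r\calR/\psi_i\calR.
$$
By Lemmas~\ref{Q} and~\ref{smith}, $\binom\Psi b$ has a left inverse over $\calR$. Hence $\Psi^T\calR^n+b^T\calR^m=\calR^r$, and our homomorphism is onto.

Suppose that $\psi_l\nmid\varphi_j$ for $l=j+m-r$; in particular, $l\le r$. The module $\varphi_jM$ is generated by $l-1$ elements, and hence so is $\varphi_jM'$. On the other hand, $M'$ maps onto $(\calR/\psi_l\calR)^l$. So $\varphi_jM'$ maps onto $(\calR/J)^l$, where $J=\{x\in\calR:x\varphi_j\in\psi_l\calR\}$ is a proper ideal. Reducing modulo a maximal ideal containing $J$, we get an $l$-dimensional vector space spanned by $l-1$ vectors, a contradiction. The other half of (c) follows by transposition.

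\subsection{Sufficiency of interlacing}
Assume (c). Put $\chi_j=\varphi_j\vee\psi_j$ and $\chi=\diag(\chi_1,\dots,\chi_r)$.

1) We first construct $\alpha\in\calH^\infty_{r\times m}$ and $a\in\calH^\infty_{r\times r}$ such that
\begin{equation}\label{alpha}
\alpha\Phi=\chi a,\qquad\omega\wedge\det a=1,\qquad\omega\wedge D_r(\alpha^T)=1.
\end{equation}
Write $\Phi$ in the form \eqref{sm}. One solution of the equation $\alpha\Phi=\chi a$ over $\calR$ is
$$
\alpha_0=(\chi\Delta^{-1},\,0)X^{-1},\qquad a_0=Y.
$$
To get another, put $d=m-r$. Let $\Pi$ be the constant $r\times m$ matrix whose $k$th row is $e_{r+k}^T$ for $k\le d$ and $e_{k-d}^T$ for $k>d$. The $k$th row of $\Pi\binom\Delta0$ is zero for $k\le d$ and is $\varphi_{k-d}e_{k-d}^T$ for $k>d$. By (c), it is divisible by $\chi_k$. Hence
$$
\alpha_1=\Pi X^{-1},\qquad a_1=\chi^{-1}\Pi\binom\Delta0Y
$$
is also a solution over $\calR$.

Multiply both solutions by a common denominator, so that they become bounded and analytic. Over $\calR$, the matrix $a_0$ is invertible and $\alpha_1$ is right invertible. So $\omega\wedge\det a_0=1$ and $\omega\wedge D_r(\alpha_1^T)=1$. By Lemma~\ref{generic}(i), applied to minors, the pair $(\alpha,a)=(1-t)(\alpha_0,a_0)+t(\alpha_1,a_1)$ satisfies \eqref{alpha} for all but countably many $t$.

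2) Construct $(\beta,b)$ from $\Psi$ in the same way, taking $\beta=\alpha$ if $\Psi=\Phi$. Put
$$
c=\beta^T\chi^{-1}\alpha.
$$
Then $c\Phi=\beta^Ta$ is analytic and $\omega\wedge D_r(\beta^Ta)=1$. Since $D_r(\Phi)\mid\omega$, we get $D_r\binom\Phi{c\Phi}=1$. Similarly, $c^T\Psi=\alpha^Tb$ and $D_r\binom\Psi{c^T\Psi}=1$. By Lemma~\ref{Q}, $c$ is admissible. It is symmetric if $\Psi=\Phi$.

Finally, $R_c$ vanishes on $\{f\in\calH^2_m:\alpha f\in\chi\calH^2_r\}$. This subspace has codimension at most $\dim\calH^2_r/\chi\calH^2_r=\kappa$. \qed

\section{Proof of Theorems~\ref{direct} and~\ref{converse}}\label{s4}

\subsection{Proof of Theorem~\ref{direct}(i)}
1) We begin with a calculation that goes back to \cite{AAK}. Let $(f_1,g_1),(f_2,g_2)\in\Sigma_u$. For $j\ge0$,
$$
(z^jf_1,f_2)=\int z^jg_2^T\,\ol u\,f_1=(z^jg_2,g_1).
$$
Exchanging the two pairs and conjugating, we obtain the equality of the outer terms for all $j\in\bbZ$. Therefore the rule $W(z^jf)=z^{-j}g$, for $(f,g)\in\Sigma_u$ and $j\in\bbZ$, extends to an anti-unitary map $W$ of $\Phi L^2_r$ onto $\Psi L^2_{r'}$.

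The map $k\mapsto\Psi^*W(\Phi\ol k)$ is unitary and commutes with multiplication by $z$. So it is multiplication by a unitary-valued function $V$. Thus $r=r'$ and $W(\Phi k)=\Psi V\ol k$. Since $E_u\subset\Phi\calH^2_r$ and $E_{u^T}\subset\Psi\calH^2_r$, we get
$$
\Sigma_u\subset\Sigma[\Phi,\Psi,V]\subset\Sigma_\phi.
$$
If $u=u^T$ and $\Psi=\Phi$, then $W^2=I$. This means $V\ol V=I$, i.e.\ $V=V^T$.

2) Define $c$ by $u=\phi+\ol{zc}$. Since $\Sigma_u\subset\Sigma_\phi$, the operator $R_c$ vanishes on $E_u$, and hence on $[E_u]=\Phi\calH^2_r$. Similarly, $R_{c^T}$ vanishes on $\Psi\calH^2_r$. Thus $c\Phi$ and $c^T\Psi$ are analytic, and $\Sigma[\Phi,\Psi,V]\subset\Sigma_u$. \qed

As $E_u=\Phi\calN_V$ and $E_{u^T}=\Psi\calN_{V^T}$, we have $[\calN_V]=[\calN_{V^T}]=\calH^2_r$. For $r<\infty$, it follows that
\begin{equation}\label{ev}
\{k(w):k\in\calN_V\}=\{l(w):l\in\calN_{V^T}\}=\bbC^r,\qquad w\in\bbD.
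\end{equation}

\subsection{Proof of Theorem~\ref{direct}(ii)}

\begin{lemma}\label{dense}
Let $r<\infty$, let $V$ satisfy \eqref{ev}, and let $F$ be bounded and analytic, with $r$ columns and of rank $r$. Then the set $\{k\in\calL(F):V\ol k\in\calH^2_r\}$ has dense image in $Q(F)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Q}, the closed shift-invariant space $\calL(F)$ lies between $\calH^2_r$ and $\ol{D_r(F)}\calH^2_r$. By the Beurling--Lax theorem, $\calL(F)=\Omega^*\calH^2_r$ for an inner $r\times r$ function $\Omega$.

Choose an $r\times r$ matrix $G$ with columns in $\calN_V$ and $\det G(0)\ne0$. Factorising the transpose of $\Omega G$, we write $\Omega G=G_1\Omega_1$ with $G_1$ outer and $\Omega_1$ inner. As $\pi$ runs over vector polynomials, the functions $\Omega^*G_1\pi=G\Omega_1^*\pi$ form a dense subset of $\calL(F)$.

Write $\Omega_1^*\pi=\ol y+\pi'$ with $y\in\calH^\infty_{r\times1}$ and $\pi'$ a polynomial. Then $k=G\ol y$ differs from $G\Omega_1^*\pi$ by an element of $\calH^2_r$. So $k\in\calL(F)$, and $V\ol k=(V\ol G)y\in\calH^2_r$.
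\end{proof}

Take $F=\binom\Phi{c\Phi}$. Let $k\in\calL(F)$ and $V\ol k\in\calH^2_r$. By \eqref{top}, the pair $(f,g)=(\Phi k,\Psi V\ol k)$ belongs to $\Sigma_\phi$. Also $R_cf=0$ and $R_{c^T}g=0$. Hence $(f,g)\in\Sigma_u$, and so $k\in\calH^2_r$. Lemma~\ref{dense} now gives $Q(F)=\{0\}$. The same argument applies to $u^T$, and so $c$ is admissible. \qed

\subsection{Proof of Theorem~\ref{converse}}
Regard $\calH^2_m\times\calH^2_n$ as a real Hilbert space, with the inner product $\langle\cdot,\cdot\rangle=\operatorname{Re}(\cdot,\cdot)$. The operators
$$
A(f,g)=(f-H_{\phi^T}g,\ g-H_\phi f),\qquad B(f,g)=(R_{c^T}g,\ R_cf)
$$
are self-adjoint, $A\ge0$, and $\Sigma_{u_t}=\Ker(A-tB)$. If $x\in\Sigma_{u_t}$ and $x'\in\Sigma_{u_{t'}}$, then
$$
\langle Ax,x'\rangle=t\langle Bx,x'\rangle=t'\langle Bx,x'\rangle.
$$
For $t\ne t'$ this number vanishes. So the subspaces $A^{1/2}\Sigma_{u_t}$ are mutually orthogonal, and by separability all but countably many of them are zero. For each $t\neq0$ with $A^{1/2}\Sigma_{u_t}=\{0\}$ we have $\Sigma_{u_t}=\Ker A\cap\Ker B$.

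By \eqref{top}, this intersection consists of the pairs $(\Phi k,\Psi V\ol k)$ with $k\in\calL\binom\Phi{c\Phi}$ and $V\ol k\in\calL\binom\Psi{c^T\Psi}$. By admissibility, these conditions mean that $k\in\calN_V$. \qed

\section{Proof of Theorem~\ref{main}(i) and (ii)}\label{s5}

\subsection{Proof of part (i)}
Take $\Phi$, $\Psi$, $V$ from Theorem~\ref{direct}. A weighted model space representation of $\calN_V$ is provided by the vector version \cite{CCP} of Hitt's theorem \cite{Hitt}. Since we also need the action of $V$, we give a direct proof, modelled on the reproducing kernel argument of \cite[Section~3.1]{GP}.

1) Put
$$
N_0=\{k\in\calN_V:k(0)=0\},\qquad N_1=\{k\in\calN_V:(V\ol k)(0)=0\}.
$$
By the definition of $\calN_V$, we have $N_0=zN_1$. By \eqref{ev}, both subspaces have codimension $r$ in $\calN_V$. Let the columns of $p_0$ and of $p_1$ be orthonormal bases of $\calN_V\ominus N_0$ and $\calN_V\ominus N_1$ respectively.

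Let $K(z,w)$ be the matrix reproducing kernel of $\calN_V$. The kernel of $N_i$ is $K(z,w)-p_i(z)p_i(w)^*$, and the kernel of $N_0$ is $z\ol w$ times that of $N_1$. Hence
\begin{equation}\label{rk}
(1-z\ol w)K(z,w)=p_0(z)p_0(w)^*-z\ol w\,p_1(z)p_1(w)^*.
\end{equation}

2) By \eqref{ev}, $K(w,w)$ is positive definite. So $p_0(w)$ is invertible for all $w\in\bbD$, and we can define a holomorphic function $\theta$ by $p_1=p_0\theta^T$. By \eqref{rk}, $\norm{w\theta(w)}\le1$, and so $\norm{\theta(w)}\le1$ by the Schwarz lemma. Further,
$$
\int\Tr\bigl(p_0(I-\theta^T\ol\theta)p_0^*\bigr)=\int\Tr(p_0p_0^*)-\int\Tr(p_1p_1^*)=r-r=0.
$$
Since $I-\theta^T\ol\theta\ge0$ and $p_0$ is invertible a.e., $\theta$ is inner. Now \eqref{rk} says that $K(z,w)=p_0(z)K_\theta(z,w)p_0(w)^*$, where $K_\theta$ is the reproducing kernel of the model space $\calN_\theta$. Thus multiplication by $p_0$ is unitary from $\calN_\theta$ onto $\calN_V$.

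3) Put $q_0=V\ol{p_1}$. Its columns lie in $\calH^2_r$, and $V\ol{p_0}=q_0\theta$. With $p=\Phi p_0$ and $q=\Psi q_0$, we obtain $\Sigma_u=\Sigma(p,q,\theta)$. Since $\norm{q\theta\ol h}=\norm{ph}=\norm h$ for $h\in\calN_\theta$, the function $q$ is an isometric multiplier on $\calN_{\theta^T}$. \qed

\subsection{Proof of part (ii)}\label{s52}
1) Let $(p,q,\theta)$ be any triple, with the inner-outer factorisations $p=\Phi p_0$ and $q=\Psi q_0$. For $h\in\calN_\theta$, the entries of $p_0h$ are in $N^+\cap L^2$. Since $\calN_\theta$ contains the constants, it follows that $[p\calN_\theta]=\Phi\calH^2_r$. Similarly, $[q\calN_{\theta^T}]=\Psi\calH^2_r$. Put
\begin{equation}\label{V}
V=q_0\theta\,\ol{p_0}^{\,-1}.
\end{equation}
Condition (a) says precisely that $V$ is unitary-valued. Assume this. We have $V\ol{p_0h}=q_0\theta\ol h$, and the entries of $p_0^{\pm1}$, $q_0^{\pm1}$ are in $N^+$. Hence
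$$
\calN_V=\{p_0h:\ h\text{ and }\theta\ol h\text{ have entries in }N^+,\ ph\in L^2_m\}.
$$
So (b) is equivalent to $\calN_V=p_0\calN_\theta$, that is, to $\Sigma[\Phi,\Psi,V]=\Sigma(p,q,\theta)$.

2) Suppose that $\Sigma_u=\Sigma(p,q,\theta)$. Apply Theorem~\ref{direct} with these $\Phi$, $\Psi$. Taking $h$ constant, we see that the unitary function given by that theorem is \eqref{V}. Thus (a) and (b) hold. Condition (c) follows from Theorems~\ref{direct}(ii) and~\ref{algebra}.

3) Conversely, assume (a)--(c). Theorem~\ref{algebra} gives an admissible $c$. Theorem~\ref{converse} then gives a symbol $u_t$ with $\Sigma_{u_t}=\Sigma[\Phi,\Psi,V]=\Sigma(p,q,\theta)$. \qed

\section{Proof of Theorem~\ref{main}(iii) and of the corollaries}\label{s6}

\subsection{The lower bound}
Let $\Sigma_u=\Sigma(p,q,\theta)$, and write $H_u=H_\phi+R_c$ as in Theorem~\ref{direct}. We prove that $\nu(H_u)\ge\kappa$.

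1) Put $Q=Q(\Phi)$ and $Q'=Q(\Psi)$. Consider the bilinear form
$$
b(k,l)=(\Psi l,R_c\Phi k)=\int z\,(\Psi l)^Tc\,\Phi k,\qquad k\in\calL(\Phi),\quad l\in\calL(\Psi).
$$
It vanishes if $k\in\calH^2_r$ or $l\in\calH^2_r$, so it is defined on $Q\times Q'$. Also $b(zk,l)=b(k,zl)$. Let $Q_0\subset Q$ and $Q_0'\subset Q'$ be its left and right null spaces. Put
\begin{align*}
L&=\{k\in\calL(\Phi):V\ol k\in\calL(\Psi)\text{ and the class of }V\ol k\text{ lies in }Q_0'\},\\
L_1&=\{k\in\calL(\Phi):V\ol k\in\calH^2_r\}.
\end{align*}
These are complex linear spaces, and $\calN_V\subset L_1\subset L$.

Let $k\in L$ and $f=\Phi k$. The two terms in $H_uf=\Psi V\ol k+R_c\Phi k$ are orthogonal, because $b(k,V\ol k)=0$. Hence $\norm{H_uf}\ge\norm f$. If the spectral projection of $\abs{H_u}$ for $(1,\infty)$ annihilates $f$, this inequality forces $f\in E_u$, i.e.\ $k\in\calN_V$. Therefore
$$
\nu(H_u)\ge\dim L/\calN_V.
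$$

2) By Lemma~\ref{dense}, $L_1/\calN_V$ embeds densely in $Q$, and so $\nu(H_u)\ge\dim Q$. Since $\nu(H_u)=\nu(H_{u^T})$, we also have $\nu(H_u)\ge\dim Q'$. We may thus assume that both dimensions are finite.

Apply Lemma~\ref{dense} to $\Psi$ and $V^T$. It shows that each class in $Q_0'$ contains an $l$ with $k:=V^T\ol l\in\calH^2_r$, and then $l=V\ol k$. So $k\mapsto V\ol k$ induces an anti-linear map of $L$ onto $Q_0'$, with the kernel $L_1$. Consequently,
$$
\nu(H_u)\ge\dim Q+\dim Q_0'=\dim Q+\dim Q'-\rank b.
$$

3) The form $b$ is non-degenerate on $Q/Q_0\times Q'/Q_0'$. The operators of multiplication by $z$ on these two spaces are transposes of each other, and so they have the same Jordan form.

By Lemma~\ref{Q}, on $Q$ the size of the $j$th largest Jordan block with the eigenvalue $w$ is the order of the zero of $\varphi_j$ at $w$. On $Q'$ it is the order of the zero of $\psi_j$. These sizes do not increase when we pass to a quotient by an invariant subspace. Hence $\rank b\le\sum_j\deg(\varphi_j\wedge\psi_j)$, and
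$$
\nu(H_u)\ge\sum_j\bigl(\deg\varphi_j+\deg\psi_j-\deg(\varphi_j\wedge\psi_j)\bigr)=\kappa.
$$

\subsection{Completing the proof}
1) On $\Ker R_c$ we have $\norm{H_uf}\le\norm f$. So
\begin{equation}\label{upper}
\nu(H_u)\le\rank R_c.
\end{equation}
If $r=m$, then $\calL(\Phi)=\Phi^*\calH^2_m$. Thus the subspace $\Phi\calH^2_r\subset\Ker R_c$ has codimension $\dim Q(\Phi)\le\kappa$, and $\nu(H_u)=\kappa$. The case $r=n$ follows by transposition.

2) Let $r<\min(m,n)$, and take $c$ from Theorem~\ref{algebra}. By Theorem~\ref{converse} and \eqref{upper}, the value $\kappa$ is attained. Assume that $\kappa<\infty$; it remains to attain all larger values.

Any $r+1$ rows of $\Phi$ are linearly dependent over $\calH^\infty$. So $x^T\Phi=0$ for some non-zero $x\in\calH^\infty_{m\times1}$. Similarly, $y^T\Psi=0$ for some non-zero $y\in\calH^\infty_{n\times1}$. For every scalar $\sigma\in L^\infty$, the symbol $c'=c+\sigma yx^T$ is admissible, because $c'\Phi=c\Phi$ and $c'^T\Psi=c^T\Psi$.

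Choose distinct points $w_1,w_2,\ldots\in\bbD$ at which $x$ and $y$ do not vanish, and let $\sigma=\sum_{i\le N}(z-w_i)^{-1}$. The kernel of $R_{\sigma yx^T}$ is given by the $N$ independent conditions $x(w_i)^Tf(w_i)=0$. Thus $\rank R_{c'}$ is at most $\kappa$ for $N=0$, changes by at most one at each step, and tends to infinity. So it takes any given finite value $k>\kappa$. For large $t$ we have
$$
\norm{(H_\phi+tR_{c'})f}>\norm f,\qquad 0\ne f\perp\Ker R_{c'}.
$$
Together with \eqref{upper}, this gives $\nu(H_\phi+tR_{c'})=k$. We choose $t$ outside the countable exceptional set of Theorem~\ref{converse}.

3) To attain $\infty$, let $g$ be a non-zero entry of $yx^T$. Choose $e\subset\bbT$, of measure strictly between $0$ and $1$, on which $\abs g$ is bounded below. Put $\sigma=\mathbf 1_e/g$. Real functions in $\calH^\infty+C(\bbT)$ have vanishing mean oscillation, and $\mathbf 1_e$ does not. So by Hartman's theorem \cite{Peller}, the scalar operator $R_{\mathbf 1_e}$ is not compact. Hence $R_{c'}$ is not compact, and it is bounded below on an infinite-dimensional subspace. For large $t$ we get $\nu(H_\phi+tR_{c'})=\infty$, and we choose $t$ as before. \qed

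\subsection{Proof of Corollary~\ref{cor1}}
Let $p$ be an isometric multiplier of rank $r$ on $\calN_\theta$. The weight $\theta\,\ol{p^*p}\,\theta^*$ is integrable, and so is the logarithm of its determinant $\abs{\det p_0}^2$. By the Wiener--Masani theorem, the weight equals $q_0^*q_0$ for an outer $q_0$.

For any $n\ge r$, put $q=\binom\Delta0q_0$, where $\Delta=\diag(\varphi_1,\dots,\varphi_r)$. Then $(p,q,\theta)$ is a triple satisfying (a). It satisfies (c), because $\psi_j=\varphi_j$. Together with Theorem~\ref{main}(i) and (ii), this proves the description of Schmidt subspaces. If (b) holds, then $p_0\calN_\theta=\calN_V$ is a Toeplitz kernel by Section~\ref{s52}.

Conversely, let $p_0\calN_\theta$ be the kernel of the Toeplitz operator with a bounded symbol $A$. Then $Ap_0\theta^T=\ol{zB}$, where $B$ has entries in $\calH^2$. For $h$ as in (b), we have $p_0h\in\calH^2_r$ and $Ap_0h=\ol{zB\theta\ol h}$. The entries of $B\theta\ol h$ are in $N^+\cap L^2$. So $p_0h$ belongs to the kernel, and $h\in\calN_\theta$. \qed

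\subsection{Proof of Corollary~\ref{cor2}}
(i) Let $u=u^T$. In the proof of Theorem~\ref{main}(i) take $\Psi=\Phi$, so that $V=V^T$. The map $k\mapsto V\ol k$ is then an anti-unitary involution of $\calN_V$ that exchanges $N_0$ and $N_1$. So we may choose $p_1=V\ol{p_0}$. This gives $q_0=p_0$ and $p_0\theta^T=p_0\theta$.

Conversely, let $q=p$ and $\theta=\theta^T$. Then (c) is automatic, and the unitary function \eqref{V} satisfies $V\ol V=I$. So $\phi$ is symmetric. With the symmetric $c$ of Theorem~\ref{algebra}, the symbol $u_t$ is symmetric too.

(ii) If $H_u$ has finite rank, then by Kronecker's theorem the ranges of $H_u$ and $H_{u^T}$ consist of rational functions. So $p$, $q$ and $p\theta^T$ are rational, and hence so is $\theta$. Conversely, for a rational triple satisfying (a)--(c), we have $\kappa<\infty$, and $\phi=q\theta(p^T\ol p)^{-1}p^T$ is rational on $\bbT$. With $c$ from Theorem~\ref{algebra}, $H_{u_t}$ has finite rank.

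It remains to interpret (b) for a rational triple. If $p(\zeta)$ has rank $r$ for all $\zeta\in\bbT$, then $p$ is bounded below on $\bbT$, and (b) holds. If $p(\zeta)x=0$ for some $\zeta\in\bbT$ and $x\ne0$, then (b) fails for $h=x/(z-\zeta)$. \qed

\section{Proof of Theorem~\ref{inf}}\label{s7}

\subsection{Proof of part (i)}
Necessity is contained in Theorem~\ref{direct}(i). Conversely, let $\Phi$ and $V$ be given. Choose constant real isometries $J_1,J_2:\bbC^r\to\ell^2$ with orthogonal ranges, and put $\Psi=J_1$, $c=J_2\Phi^*$. Then $c\Phi=J_2$ and $c^T\Psi=0$. So $c$ is admissible, and Theorem~\ref{converse} applies. \qed

\subsection{Proof of part (ii)}
1) Let $e_1,e_2,\dots$ be the standard basis of $\ell^2$. Write each $j\ge1$ as $2^l(1+\tau)$, with an integer $l$ and $0\le\tau<1$, and put
$$
\xi_j=\cos(\pi\tau/2)\,e_{2^{l+1}}+\sin(\pi\tau/2)\,e_{2^{l+2}},\qquad
x_j=j^{-1}e_j+(1-j^{-2})^{1/2}\xi_j.
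$$
Then $x_j$ is a real unit vector. Its first non-zero coordinate is the $j$th one, and it equals $1/j$. We have $\norm{\xi_j-\xi_{j+1}}\le\pi/j$ and $\norm{x_j-\xi_j}\le2/j$. Hence $\norm{x_j-x_{j+1}}\le8/j$.

Let $y_1,y_2,\dots$ be obtained from $x_1,x_2,\dots$ by the Gram--Schmidt process, and let $Y$ be the isometry with these columns. Put
$$
\Lambda(z)=\diag(z,z^2,z^3,\dots),\qquad u=z\Lambda^*Y^T\Lambda.
$$

2) Every square integrable $\ell^2$-valued function has an orthogonal expansion $f=\sum_{j\in\bbZ}z^{-j}\Lambda f_j$ with $f_j\in\ell^2$. It lies in the Hardy space if and only if $(f_j,e_i)=0$ whenever $i<j$. The $i$th coordinate of $u\ol f$ is $\sum_jz^{j+1-i}\,\ol{(f_j,y_i)}$, and so
$$
\norm{H_uf}^2=\sum_j\ \sum_{1\le i\le j+1}\abs{(f_j,y_i)}^2\le\norm f^2.
$$
Equality holds exactly when $f_j\in\Span\{x_i:1\le i\le j+1\}$ for all $j$. For $f$ in the Hardy space, this means that $f_j=0$ for $j<0$, $f_0\in\bbC x_1$, and $f_j\in\Span\{x_j,x_{j+1}\}$ for $j\ge1$.

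Put
$$
d_j=z^{-j}\Lambda x_j,\qquad\gamma_j=(x_j,x_{j+1}),\qquad v_j=d_j-\gamma_j\,zd_{j+1}.
$$
Then $d_j\in E_u$, and the functions $zd_j$, $v_j$ $(j\ge1)$ form an orthogonal basis of $E_u$. We have $0<\norm{v_j}\le8/j$ and $v_j(0)=e_j/j$. Hence for $f\in E_u$,
\begin{equation}\label{leak}
\abs{(f,v_j)}=j\norm{v_j}^2\abs{(f(0),e_j)}\le\frac{64}j\norm{f(0)}.
\end{equation}

3) Suppose that $E_u=p\calK$ as in the statement. Write $d_j=ph_j$ with $h_j\in\calK$. Since $zd_j\in E_u$ and multiplication by $p$ is injective, we have $zh_j\in\calK$.

Fix $N$, and put $g_l=(S^*)^lh_N\in\calK$ and $a_l=(g_l,h_{N+l})$. Then $a_0=1$, $a_l\to0$, and $\sum_l\norm{g_l(0)}^2=1$. Since $p$ is isometric on $\calK$,
$$
a_l-\gamma_{N+l}a_{l+1}=(g_l,\ h_{N+l}-\gamma_{N+l}\,zh_{N+l+1})=(pg_l,v_{N+l}).
$$
By \eqref{leak} and $\abs{\gamma_j}\le1$, we get $\abs{a_l}-\abs{a_{l+1}}\le64\norm{p(0)}\,\norm{g_l(0)}/(N+l)$. Summing over $l\ge0$ and using the Cauchy--Schwarz inequality, we obtain
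$$
1\le64\norm{p(0)}\Bigl(\sum_{j\ge N}j^{-2}\Bigr)^{1/2}.
$$
This is false for large $N$. \qed

\begin{thebibliography}{99}

\bibitem{AAK} V.~M.~Adamyan, D.~Z.~Arov, M.~G.~Krein,
\emph{Analytic properties of Schmidt pairs for a Hankel operator and the generalized Schur--Takagi problem},
Math. USSR-Sb. \textbf{15} (1971), 31--73.

\bibitem{Ber} H.~Bercovici,
\emph{Operator theory and arithmetic in $H^\infty$},
Amer. Math. Soc., 1988.

\bibitem{CCP} I.~Chalendar, N.~Chevrot, J.~R.~Partington,
\emph{Nearly invariant subspaces for backwards shifts on vector-valued Hardy spaces},
J. Operator Theory \textbf{63} (2010), 403--415.

\bibitem{CDP} A.~Chattopadhyay, S.~Das, C.~Pradhan,
\emph{Schmidt subspaces of block Hankel operators},
arXiv:2301.13080.

\bibitem{Chevrot} N.~Chevrot,
\emph{Kernels of vector-valued Toeplitz operators},
arXiv:1001.4210.

\bibitem{GP} P.~G\'erard, A.~Pushnitski,
\emph{Weighted model spaces and Schmidt subspaces of Hankel operators},
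J. London Math. Soc. \textbf{101} (2020), 271--298; arXiv:1803.04295.

\bibitem{GP2} P.~G\'erard, A.~Pushnitski,
\emph{The structure of Schmidt subspaces of Hankel operators: a short proof},
Studia Math. \textbf{256} (2021), 61--71; arXiv:1907.05629.

\bibitem{Hayashi} E.~Hayashi,
\emph{Classification of nearly invariant subspaces of the backward shift},
Proc. Amer. Math. Soc. \textbf{110} (1990), 441--448.

\bibitem{Hitt} D.~Hitt,
\emph{Invariant subspaces of $\calH^2$ of an annulus},
Pacific J. Math. \textbf{134} (1988), 101--120.

\bibitem{MN} B.~Moore, E.~A.~Nordgren,
\emph{On quasi-equivalence and quasi-similarity},
Acta Sci. Math. (Szeged) \textbf{34} (1973), 311--316.

\bibitem{No} E.~A.~Nordgren,
\emph{On quasi-equivalence of matrices over $H^\infty$},
Acta Sci. Math. (Szeged) \textbf{34} (1973), 301--310.

\bibitem{NSS} M.~T.~Nowak, P.~Sobolewski, A.~So\l tysiak,
\emph{Schmidt subspaces of Hankel operators},
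arXiv:2205.09105.

\bibitem{Peller} V.~V.~Peller,
\emph{Hankel operators and their applications},
Springer, 2003.

\bibitem{Sa} E.~Marques de S\'a,
\emph{Imbedding conditions for $\lambda$-matrices},
Linear Algebra Appl. \textbf{24} (1979), 33--50.

\bibitem{Sarason} D.~Sarason,
\emph{Kernels of Toeplitz operators},
Oper. Theory Adv. Appl. \textbf{71} (1994), 153--164.

\bibitem{SzN} B.~Sz.-Nagy,
\emph{Diagonalization of matrices over $H^\infty$},
Acta Sci. Math. (Szeged) \textbf{38} (1976), 223--238.

\bibitem{NF} B.~Sz.-Nagy, C.~Foias, H.~Bercovici, L.~K\'erchy,
\emph{Harmonic analysis of operators on Hilbert space},
2nd ed., Springer, 2010.

\bibitem{Th} R.~C.~Thompson,
\emph{Interlacing inequalities for invariant factors},
Linear Algebra Appl. \textbf{24} (1979), 1--31.

\end{thebibliography}

\end{document}
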